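# Rapidly Rotating Point Interactions and Blades: the Limit Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit, as the angular velocity $\omega$ tends to infinity, of the propagator of a quantum particle coupled to a rotating singular potential in 2 and 3 dimensions. For a point interaction the coupling may depend on $\omega$ arbitrarily. In 3D the limit is always the free evolution, uniformly in time and with the sharp rate $\omega^{-1/2}$. In 2D it is free except in one window of couplings. There the propagator converges only weakly, to a contraction semigroup generated by a *complex* $\delta$-potential on the orbit. A self-adjoint interaction on the orbit never arises, which corrects a theorem of Correggi and Dell'Antonio. For bounded blades of arbitrary shape we prove convergence to the averaged dynamics in operator norm, with a rate that is optimal in the class of flat blades in 3D. For infinite flat blades we prove strong convergence.

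## 1 Introduction

We consider on $L^2(\mathbb R^d)$, $d=2,3$, the formal Hamiltonians
$$H(t)=H_0+V(\mathcal R_{-\omega t}x),\qquad H_0=-\Delta, \tag{1.1}$$
where $\mathcal R_\theta$ is the rotation by $\theta$ in the $(x_1,x_2)$-plane and $V$ is concentrated on a point or on a thin set (a blade). Let $J$ generate these rotations and put $H_\omega=H_0-\omega J$. Following Enss, Kostrykin and Schrader [7, 8], one realizes $K=H_\omega+V$ as a self-adjoint operator and defines the propagator by
$$U_\omega(t,s)=e^{-i\omega tJ}e^{-i(t-s)K}e^{i\omega sJ}. \tag{1.2}$$

It is proved in [8] that $U_\omega(t,s)$ converges strongly to the group generated by $H_0+\overline V$, where $\overline V$ is the angular average of $V$, when $V-\overline V$ is bounded and $\overline V$ has $H_0$-bound less than one. Correggi and Dell'Antonio [2] constructed $K$ for a point, a radial segment and a half-disc. Their main result ([2, Theorems 2.4 and 3.4], in the arXiv numbering) states that a rotating point converges strongly to a self-adjoint interaction on its orbit. They also obtained strong limits for their two blades, and left open blades without symmetry and infinite blades. Existence of the dynamics for points on general trajectories in 3D is treated in [3, 11]. We know of no later work on the limit of rapid rotation for singular potentials.

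Our first aim is to find the limit for a point, for every choice of coupling (Theorems 2.1, 3.1 and 3.2). It is not the one stated in [2]. The proofs of Lemmas 2.1 and 3.1 there pass to the limit term by term in the partial wave expansion of the Green's function. They conclude that its part outside one angular momentum sector tends to zero in $L^2$. In fact the squared norm of that part, at spectral parameter $z$, is asymptotic to $\omega/(8\pi\operatorname{Im}z)$ in 3D and tends to $1/(4\operatorname{Im}z)$ in 2D, for an orbit of radius 1 (Propositions A.2 and A.3). The reason is that a point moving at speed $\omega$ scatters the particle into about $\omega$ sectors of large angular momentum.

Our second aim is to treat general blades (Theorem 4.1). We remove the restrictions on the shape, allow infinite flat blades, and replace strong convergence by norm convergence for bounded ones. In the plane any positive dimension, in the sense of Frostman's condition, is enough.

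The tools are rank one perturbation theory [12], Kato's smoothness method [9], and the observation of [8] that $V-\overline V$ is off-diagonal with respect to $J$. For rough blades in 3D we use a theorem of Du and Zhang [4]. Fractal restriction estimates were applied to static measure potentials in [6].

**Notation.** $P_m$ projects onto $J=m$, and $\Pi_M=\sum_{|m|\le M}P_m$. We write $R(z)=(H_\omega-z)^{-1}$ and $R_K(z)=(K-z)^{-1}$. The core $\mathcal D$ consists of the $\psi$ with $\hat\psi\in C_0^\infty(\mathbb R^d\setminus\{0\})$ and finitely many nonzero $P_m\psi$. Scalar products are antilinear in the first entry. Constants $C,c>0$ do not depend on $\omega$ or on the coupling, and $\omega$ is large unless stated otherwise.

If $\Pi$ is an orthogonal projection commuting with $H_\omega$ and $\operatorname{Im}z\ge1$, then
$$\operatorname{Im}z\,\|(R_K(z)-R(z))\Pi\|\le C\sup_{0\le t\le1}\|(e^{-itK}-e^{-itH_\omega})\Pi\|. \tag{1.3}$$
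Indeed $R_K(z)=i\int_0^\infty e^{izt}e^{-itK}dt$, and by telescoping the difference at time $t$ is at most $1+t$ times the supremum.

## 2 The Rotating Point in 3D

### 2.1 The Hamiltonian

This subsection applies to both $d=2$ and $d=3$. By scaling we place the point at $y=(1,0)$ or $y=(1,0,0)$. Let $\sigma$ be the normalized arc length on its orbit.

Proposition A.1 provides $G_z=R(z)\delta_y\in L^2$ and a function $Q(z)$, the renormalized value of $G_z$ at $y$, such that
$$Q(z)-Q(z')=(z-z')\langle G_{\bar z},G_{z'}\rangle,\qquad \operatorname{Im}Q(z)=\operatorname{Im}z\,\|G_z\|^2 .$$
Evaluation at $y$ extends from $\mathcal D$ to $D(H_\omega)$ as $\tau\psi=\langle G_{\bar z},(H_\omega-z)\psi\rangle$. The point interactions are the self-adjoint operators $K=K_\alpha$, $\alpha\in\mathbb R$, given by Krein's formula [2, 10]:
$$R_K(z)=R(z)+\frac{\langle G_{\bar z},\cdot\,\rangle}{\alpha-Q(z)}\,G_z. \tag{2.1}$$

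The renormalization in $Q$ does not depend on $\omega$, so a fixed $\alpha$ means a fixed scattering length [1]. In [2] the extensions are labelled by a von Neumann angle $\vartheta$, and $\vartheta=\pi$ is the free case. Comparing (2.1) with [2, Theorem 2.1] gives
$$\alpha=\operatorname{Re}Q(i)+\operatorname{Im}Q(i)\tan(\vartheta/2). \tag{2.2}$$

The distance from the free evolution can be computed exactly.

**Proposition 2.1.** *There is a positive measure $\nu_\alpha$ on $\mathbb R$ with*
$$\int\frac{\operatorname{Im}z}{|\lambda-z|^2}\,d\nu_\alpha(\lambda)=\operatorname{Im}\frac1{\alpha-Q(z)},\qquad \operatorname{Im}z>0, \tag{2.3}$$
*such that, for $\psi\in D(H_\omega)$, $t\in\mathbb R$ and $f(r)=\tau e^{-irH_\omega}\psi$,*
$$\|(e^{-itK}-e^{-itH_\omega})\psi\|^2=\int|F_t|^2d\nu_\alpha,\qquad F_t(\lambda)=\int_0^te^{i\lambda r}f(r)\,dr. \tag{2.4}$$

*Proof:* Put $\tilde G_z=G_z/(\alpha-Q(z))$. By (2.1), each $\phi\in D(K)$ equals $R(z)(K-z)\phi+q(\phi)G_z$, where $q(\phi)=\langle\tilde G_{\bar z},(K-z)\phi\rangle$. Hence
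$$\langle\phi,H_\omega\psi\rangle-\langle K\phi,\psi\rangle=\overline{q(\phi)}\,\tau\psi .$$
In particular $q$ does not depend on $z$. So $\tilde G_z=(K-z')R_K(z)\tilde G_{z'}$, and the measure $d\nu_\alpha=|\lambda-z|^2\,d\|\mathbf 1(K\le\lambda)\tilde G_z\|^2$ does not depend on $z$ either. Computing $\|\tilde G_z\|^2$ gives (2.3).

Differentiating $\langle e^{-irK}\phi,e^{-irH_\omega}\psi\rangle$ and integrating over $[0,t]$, we find
$$\langle\phi,e^{itK}e^{-itH_\omega}\psi-\psi\rangle=-i\langle(K-z)\phi,F_t(K)\tilde G_{\bar z}\rangle .$$
Thus $e^{itK}e^{-itH_\omega}\psi-\psi=-i(K-\bar z)F_t(K)\tilde G_{\bar z}$, which gives (2.4). $\Box$

Let $n_m(E)$ be the spectral density of $P_m\delta_y$ for $H_0$. It is bounded uniformly in $m$ and $E$: see Proposition A.2 for $d=3$, while $n_m(E)=J_m(\sqrt E)^2/4\pi$ for $d=2$.

For $\psi\in\mathcal D$ put $f_m(r)=(e^{-irH_0}P_m\psi)(y)$. This is the Fourier transform of a function in $C_0^\infty(0,\infty)$. The Cauchy–Schwarz inequality on the spheres $|\xi|^2=E$ and Plancherel's theorem give
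$$f(r)=\sum_me^{im\omega r}f_m(r),\qquad \|f_m\|^2_{L^2(\mathbb R)}\le2\pi\sup n_m\,\|P_m\psi\|^2 . \tag{2.5}$$
It follows that
$$I_\psi(t)=\Big|\int_0^t\!\!\int|e^{-irH_0}\psi|^2d\sigma\,dr\Big|=\sum_m\Big|\int_0^t|f_m|^2dr\Big|$$
extends continuously to $\psi\in L^2$, with $I_\psi(t)\le C\|\psi\|^2$.

### 2.2 The Limit of Rapid Rotation

**Theorem 2.1.** *Let $d=3$ and $D_\omega(t,s)=U_\omega(t,s)-e^{-i(t-s)H_0}$.*

*(a) For all $\alpha,t,s\in\mathbb R$ and $M\ge1$,*
$$\|D_\omega(t,s)\Pi_M\|\le C\sqrt{M/\omega}.$$
*Hence $D_\omega(t,s)\to0$ strongly, uniformly in $t$, $s$ and $\alpha$.*

*(b) If $|\alpha|\le\omega$ and $1\le M\le\omega$, then*
$$\sup_{|t-s|\le1}\|D_\omega(t,s)\Pi_M\|\ge c\sqrt{M/\omega}.$$

*(c) For $\psi\in D(J)$, uniformly in $t$, $s$ and $\alpha$,*
$$\omega\,\|D_\omega(t,s)\psi\|^2=\frac{16\pi}{1+(8\pi\alpha/\omega)^2}\,I_\psi(t-s)+o(1).$$

*Proof:* By (1.2), $\|D_\omega(t,s)\psi\|$ is given by (2.4) at time $t-s$, applied to $e^{i\omega sJ}\psi$. This rotation only multiplies each $f_m$ by a phase, so we may take $s=0$. We use Lemma 2.1 below.

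(a) We may assume $M\le\omega/16$ and $\psi=\Pi_M\psi\in\mathcal D$. By (2.5), $\|f\|_2^2\le CM\|\psi\|^2$. Also $f(r)=\int e^{-ir\lambda'}\check f(\lambda')d\lambda'$ with $\check f$ supported in $[-\omega^2/16,\infty)$. Therefore $\int|F_t|^2d\lambda\le2\pi\|f\|_2^2$, and for $\lambda\le-\omega^2/8$,
$$|F_t(\lambda)|\le2\int\frac{|\check f(\lambda')|}{\lambda'-\lambda}\,d\lambda'\le C|\lambda|^{-1/2}\|f\|_2 .$$
Parts (i) and (ii) of the lemma give $\int|F_t|^2d\nu_\alpha\le C\|f\|_2^2/\omega$.

(b) Take $z=i\omega^2$. By Proposition A.2, $\operatorname{Im}Q(z)\ge c\omega$ and $|\alpha-Q(z)|\le C\omega$. For $|m|\le\omega$,
$$\omega^2\|P_mG_{\bar z}\|^2=\int_0^\infty\frac{\omega^2n_m(E)\,dE}{(E-m\omega)^2+\omega^4}\ge\frac c{\omega^2}\int_0^\infty e^{-E/\omega^2}n_m(E)\,dE .$$
By the formula for the heat kernel, the right side is a positive constant times
$$\omega\int_{-\pi}^\pi\cos(m\theta)\,e^{-\omega^2\sin^2(\theta/2)}d\theta=2\sqrt\pi\,e^{-m^2/\omega^2}+o(1),$$
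uniformly in $m$. Hence
$$\omega^2\|(R_K(z)-R(z))\Pi_M\|=\frac{\omega^2\|G_z\|\,\|\Pi_MG_{\bar z}\|}{|\alpha-Q(z)|}\ge c\sqrt{M/\omega},$$
and (1.3) applies.

(c) A dyadic decomposition in $J$ and part (a) give $\sqrt\omega\,\|D_\omega\psi\|\le C\|(1+|J|)\psi\|$. So it suffices to treat $\psi\in\mathcal D$.

Integration by parts gives $|F_t(\lambda)|\le C_\psi/|\lambda|$ for $|\lambda|\ge\omega^{3/2}$, uniformly in $t$. By (i) and (ii), this region contributes $o(1)$ to $\omega\int|F_t|^2d\nu_\alpha$. It also contributes $o(1)$ to $\int|F_t|^2d\lambda$. By (iii) and Plancherel's theorem,
$$\omega\int|F_t|^2d\nu_\alpha=\frac{16\pi}{1+(8\pi\alpha/\omega)^2}\Big|\int_0^t|f|^2dr\Big|+o(1).$$
The terms with $m\ne m'$ in $\int_0^t|f|^2$ are $O(1/\omega)$, uniformly in $t$, by one more integration by parts. $\Box$

**Lemma 2.1.** *Uniformly in $\alpha$:*

*(i) $d\nu_\alpha\le C\omega^{-1}d\lambda$ on $(-\omega^2/8,\infty)$;*

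*(ii) $\int_{|\lambda|\ge\omega^2/8}|\lambda|^{-1}d\nu_\alpha\le C/\omega$;*

*(iii) on $|\lambda|\le\omega^{3/2}$ one has $\omega\,d\nu_\alpha/d\lambda=8/(1+(8\pi\alpha/\omega)^2)+O(\omega^{-1/3})$.*

*Proof:* By Proposition A.2, $\operatorname{Im}Q(z)\ge c(\omega+\sqrt{\operatorname{Im}z})$ for $\operatorname{Re}z\ge-\omega^2/8$. The right side of (2.3) is at most $1/\operatorname{Im}Q(z)$, so Stieltjes inversion gives (i). The choice $z=i\eta$ gives $\nu_\alpha([-\eta,\eta])\le C\sqrt\eta$, and a dyadic sum gives (ii). For $|z|\le2\omega^{3/2}$ we have $Q(z)=i\omega/8\pi+O(\omega^{2/3})$, which gives (iii). $\Box$

**Remark.** For a fixed angle $\vartheta\ne\pi$, (2.2) gives $8\pi\alpha/\omega\to\tan(\vartheta/2)$. In the setting of [2] the limit is therefore free, and the constant in (c) is $16\pi\cos^2(\vartheta/2)$.

## 3 The Rotating Point in 2D

### 3.1 The Hamiltonian

The operator $K_\alpha$ is again given by (2.1). The limit is governed by
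$$a_\omega=\alpha+\frac1{2\pi}\log\frac\omega2,$$
where $\alpha$ may depend on $\omega$.

For $a\in\mathbb R$, let $L_a$ be the operator of the closed sectorial form
$$\int|\nabla u|^2dx-\frac1{a-i/4}\int|u|^2d\sigma,\qquad u\in H^1(\mathbb R^2).$$
The form has nonpositive imaginary part, so $e^{-itL_a}$, $t\ge0$, is a contraction semigroup. It commutes with $J$.

Put $G_z^m=(H_0-z)^{-1}P_m\delta_y$ and $g_m(z)=\int n_m(E)(E-z)^{-1}dE$. On the range of $P_m$ we have $\int|u|^2d\sigma=|u(y)|^2$, so the perturbation has rank one and
$$(L_a-z)^{-1}=(H_0-z)^{-1}+\frac{\langle G^m_{\bar z},\cdot\,\rangle}{a-i/4-g_m(z)}\,G_z^m,\qquad\operatorname{Im}z>0. \tag{3.1}$$

**Proposition 3.1.** *For all $\psi\ne0$ and $t>0$, $\|e^{-itL_a}\psi\|<\|\psi\|$.*

*Proof:* Suppose equality holds. We may assume $\psi=P_m\psi$. The vectors whose norm is preserved up to time $t/2$ form a closed subspace. It contains $u=\int_0^\epsilon e^{-irL_a}\psi\,dr\in D(L_a)$, which is nonzero for small $\epsilon$.

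Differentiating the norm shows that $e^{-irL_a}u$ vanishes on the circle for $0\le r\le t/2$. For these $r$ it therefore lies in $H^2$ and equals $e^{-irH_0}u$.

The function $r\mapsto(e^{-irH_0}u)(y)$ is a multiple of the Fourier transform of $J_m(\sqrt E)\,\tilde u(\sqrt E)\mathbf 1_{E>0}\in L^1$, where $\tilde u$ is the Hankel transform of $u$. It extends holomorphically to a half-plane and vanishes on an interval, so it is zero. Hence $u=0$, a contradiction. $\Box$

### 3.2 The Limit of Rapid Rotation

Every sequence $\omega\to\infty$, with any couplings, has a subsequence covered by one of the following two cases.

**Theorem 3.1.** *Let $d=2$.*

*(a) If $|a_\omega|\to\infty$, then for every $\psi\in L^2$*
$$\sup_{t,s}\|(U_\omega(t,s)-e^{-i(t-s)H_0})\psi\|\to0 .$$
*For $\psi\in\mathcal D$ the supremum is $O(1/|a_\omega|)$.*

*(b) If $a_\omega\to a\in\mathbb R$, then for all $\phi,\psi\in L^2$*
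$$\sup_{t\ge s}\big|\langle\phi,(U_\omega(t,s)-e^{-i(t-s)L_a})\psi\rangle\big|\to0 .$$
*Moreover $P_nU_\omega(t,s)\psi\to P_ne^{-i(t-s)L_a}\psi$ in norm for every $n$ and $t\ge s$. However, for $\psi\neq0$ and $t>s$, no subsequence of $U_\omega(t,s)\psi$ converges in norm.*

*Proof:* By density and linearity we may take $\psi\in P_m\mathcal D$. Proposition A.3(b) gives
$$\alpha-Q(z-m\omega)=a_\omega-\tfrac i4-g_m(z)+o(1), \tag{3.2}$$
uniformly on bounded subsets of the open upper half-plane.

(a) Since $f_m$ is a Schwartz function, $|F_t(\lambda)|\le C_\psi(1+|\lambda+m\omega|)^{-1}$ for all $t$. By (2.3), (2.4) and (3.2), the square of the supremum is at most
$$C_\psi\operatorname{Im}\frac1{\alpha-Q(i-m\omega)}=O(a_\omega^{-2}).$$

(b) We have $U_\omega(t,s)\psi=e^{-i\omega t(J-m)}e^{-i(t-s)(K+m\omega)}\psi$. Since $P_nG_{z-m\omega}=G^n_{z+(n-m)\omega}$, formula (2.1) gives
$$(K+m\omega-z)^{-1}\psi=(H_0-z)^{-1}\psi+\frac{\langle G^m_{\bar z},\psi\rangle}{\alpha-Q(z-m\omega)}\,G_{z-m\omega}. \tag{3.3}$$

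Let $\rho_\omega$ be the spectral measure of $\psi$ for $K+m\omega$. The function $\langle\psi,(L_a-z)^{-1}\psi\rangle$ maps the upper half-plane into itself and is asymptotic to $-\|\psi\|^2/z$ along the imaginary axis. So it is the Stieltjes transform of a measure $\rho$ of mass $\|\psi\|^2$. By uniqueness of Laplace transforms,
$$\int e^{-it\lambda}d\rho=\langle\psi,e^{-itL_a}\psi\rangle,\qquad t\ge0 .$$

The functions $\langle\psi,G_z^m\rangle$ and $\langle G^m_{\bar z},\psi\rangle$ are Cauchy transforms of test functions, hence bounded. Also $|a-i/4-g_m(z)|\ge1/4$. By (3.1)–(3.3), the Stieltjes transform of $\rho_\omega$ converges to that of $\rho$ uniformly on bounded subsets of the open upper half-plane. So $\rho_\omega\to\rho$ in total variation on bounded intervals. The total masses agree, so the convergence holds in total variation on $\mathbb R$.

This proves the uniform weak convergence for $\phi=\psi$, and by polarization for $\phi\in P_m\mathcal D$. Now let $\phi\in P_n\mathcal D$ with $n\ne m$. The spectral measures of $\phi$ and $\psi$ for $K$ concentrate on the disjoint intervals $|\lambda+n\omega|<\omega/2$ and $|\lambda+m\omega|<\omega/2$. Hence $\langle\phi,e^{-itK}\psi\rangle\to0$ uniformly in $t$.

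Next, the functions $v_\omega(t)=P_ne^{-it(K+m\omega)}\psi$ are bounded, and they are equicontinuous because $\rho_\omega$ converges. By (3.3) their Laplace transforms converge in norm to that of $P_ne^{-itL_a}\psi$. For $n\ne m$ this uses $\|G^n_{z+(n-m)\omega}\|\to0$, which holds because $n_n(E)\to0$ as $E\to\infty$. Exponentials span a dense subspace of $L^1(\mathbb R_+)$, so $\int gv_\omega\,dt$ converges for every $g\in L^1$. Equicontinuity then gives convergence at each $t$.

Finally, a norm limit of $U_\omega(t,s)\psi$ would have norm $\|\psi\|$ and would equal the weak limit. Proposition 3.1 excludes this. $\Box$

**Remark.** For a fixed angle $\vartheta\ne\pi$, (2.2) and Proposition A.3(b) give
$$a_\omega\to\operatorname{Re}g_0(i)+\big(\tfrac14+\operatorname{Im}g_0(i)\big)\tan(\vartheta/2).$$
So the setting of [2] falls under case (b), where no strong limit exists. The lost probability escapes to infinite angular momentum. A fixed scattering length falls under case (a).

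Convergence in operator norm has a different threshold.

**Theorem 3.2.** *Let $d=2$ and $A=\alpha+\frac1{3\pi}\log\omega$. For all $\alpha\in\mathbb R$,*
$$\frac c{1+\max(A,0)}\le\sup_{|t-s|\le1}\|U_\omega(t,s)-e^{-i(t-s)H_0}\|\le\frac C{1+\max(A,0)} .$$
*In particular, for fixed $\alpha$ the exact order is $1/\log\omega$.*

*Proof:* By Proposition A.3(a), on $\operatorname{Im}z\ge1$ the function $\operatorname{Im}Q$ is bounded and
$$\Big|\alpha-Q(z)-A-\frac1{4\pi}\log\big(1+\omega^{-4/3}|z+\omega^2/4|\big)\Big|\le C_0. \tag{3.4}$$

*Upper bound.* We may assume $A\ge2C_0$. For $g\in L^2(0,1)$ and any positive measure $\mathfrak n$, Sobolev's inequality on unit intervals and Plancherel's theorem give
$$\int|\hat g|^2d\mathfrak n\le C\|g\|_2^2\,\sup_x\mathfrak n([x,x+1]). \tag{3.5}$$
Apply this first to $d\nu=|\lambda-i|^2d\|\mathbf 1(H_\omega\le\lambda)G_i\|^2$, whose Poisson integral is $\operatorname{Im}Q$. By duality we get $\|f\|_{L^2(0,1)}\le C\|\psi\|$. By (2.3) and (3.4), $\nu_\alpha([x,x+1])\le C/A^2$. Now (2.4) and (3.5) give the bound.

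*Lower bound.* By (1.3) and (2.1), the supremum is at least $c\operatorname{Im}Q(z)/|\alpha-Q(z)|$ for every $z=\lambda+i$.

If $A\le-C_0-1$, then by (3.4) the real part of $\alpha-Q(\lambda+i)$ changes sign. At a zero the quotient equals 1.

Otherwise, let $z_*=-\omega^2/4+iM\omega^{4/3}$. By (A.1) and (A.2), $\operatorname{Im}Q(z_*)=1/8+O(M^{-3})$, which exceeds $1/10$ for a fixed large $M$. The bounded harmonic function $\operatorname{Im}Q$ is the Poisson integral of its values on $\operatorname{Im}z=1$. So there is $\lambda$ with $|\lambda+\omega^2/4|\le C\omega^{4/3}$ and $\operatorname{Im}Q(\lambda+i)\ge1/20$. At this point $|\alpha-Q|\le|A|+C$, by (3.4). $\Box$

## 4 The Rotating Blade in 2D and 3D

### 4.1 The Hamiltonian

A *blade* is a finite sum $\mu$ of positive measures of the following two kinds. Each kind carries an exponent $\kappa$, and for a sum we take the smallest.

- **Flat:** the measure is dominated by a multiple of the surface measure of an affine hyperplane. The hyperplane is arbitrary and the support may be unbounded. Here $\kappa=1/4$.
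- **Rough:** the measure has compact support and $\mu(B(x,r))\le Cr^\beta$ for all balls. For $d=2$ we assume $0<\beta\le1$ and put $\kappa=\beta/(8\beta+8)$. For $d=3$ we assume $5/3<\beta\le2$ and fix any $0<\kappa<(3\beta-5)/8$.

Every compact Lipschitz hypersurface is included. In this section $\tau$ is the restriction to $L^2(\mu)$, and
$$V=\tau^*w\tau,\qquad \overline V=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta J}Ve^{i\theta J}d\theta ,$$
where $w$ is real and $|w|\le1$. Constants may depend on $\mu$ and $\kappa$, but not on $w$.

**Proposition 4.1.** *Uniformly in $\omega\ge0$, $N\ge1$ and $0<T\le1$,*
$$\|\tau\mathbf 1(H_0\le N^2)\|\le CN^{1-2\kappa}, \tag{4.1}$$
$$\int_0^T\|\tau e^{-itH_\omega}\psi\|^2dt\le CT^\kappa\|\psi\|^2. \tag{4.2}$$
*If $\mu$ has compact support, then also*
$$\int_{\mathbb R}\|\tau e^{-itH_\omega}\mathbf 1(H_0>N^2)\psi\|^2dt\le CN^{-2\kappa}\|\psi\|^2. \tag{4.3}$$

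*Proof:* We treat each summand of $\mu$ separately, with $\beta=d-1$ for flat ones. Schur's test for a smooth frequency cutoff bounds the square of the left side of (4.1) by $CN^{d-\beta}$. Since $d-\beta\le2-4\kappa$, (4.1) follows.

*Flat case.* Consider $e^{-itH_0}$ as an operator between two hyperplanes with unit normals $n,n'$. Up to unimodular factors, its kernel is a Fourier kernel composed with the orthogonal projection between the hyperplanes. That projection has determinant $\pm n\cdot n'$, so the norm is $(4\pi|t|\,|n\cdot n'|)^{-1/2}$. The bound is invariant under translating either hyperplane, so it survives Gaussian regularization.

Split the time axis into six sets according to $\omega t$ modulo $2\pi$. On each set the rotated normals satisfy $n\cdot n'\ge1/2$. The $TT^*$ argument and Schur's test on each set give (4.2), even with $T^{1/2}$ on the right.

*A frequency-localized bound.* Let $\chi_N$ be a smooth radial cutoff to $N/4\le|\xi|\le N$. We claim that
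$$\int_0^{1/N}\|\tau e^{-itH_\omega}\chi_N\psi\|^2dt\le CN^{-2\kappa}\|\psi\|^2. \tag{4.4}$$
For flat measures this has just been shown.

For rough measures in 3D we use [4, Theorem 2.3], in the following rescaled form. Let $\mathfrak m$ be a measure on a fixed ball of $\mathbb R^4$ with $\mathfrak m(B_r)\le C_1r^\gamma$, where $0<\gamma\le4$, and let $\hat g$ be supported in the unit ball. Then
$$\int|(e^{iNs\Delta}g)(Nx)|^2d\mathfrak m(x,s)\le C(\epsilon,C_1)\,N^{-3\gamma/4+\epsilon}\|g\|^2 .$$
Take $\mathfrak m=\int_0^1(\mathcal R_{\omega s/N})_*\mu\otimes\delta_s\,ds$, for which $\gamma=1+\beta$ uniformly in $\omega$. Write $\chi_N\psi(x)=N^{3/2}g(Nx)$ and $t=s/N$. The left side of (4.4) is then at most $CN^{(5-3\beta)/4+\epsilon}\|\psi\|^2$, as claimed.

For rough measures in 2D, by $TT^*$ and Plancherel's theorem it suffices to bound
$$\sup_\lambda\Big\|\int_{|t|\le1/N}e^{i\lambda t}\,\tau e^{-itH_\omega}\chi_N^2\tau^*\,dt\Big\| .$$
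The range $|t|\le N^{-2}$ contributes $O(N^{-\beta})$. For $t>N^{-2}$ the integrand has kernel $e^{i\lambda t}(4\pi it)^{-1}e^{i|\mathcal R_{\omega t}x-x'-h|^2/4t}$, averaged in $h$ against a function of bounded $L^1$ norm. Negative $t$ gives the adjoint.

By Proposition A.4, the integral of this kernel over a subinterval of $[T,2T]$ is $O(1)$. It is $O((T/\delta^2)^{1/4})$ unless one of $|x|$, $|x'+h|$, $|x-x'-h|$ is below $\delta$. The exceptional set has $\mu\otimes\mu$-measure $O(\delta^\beta)$. With $\delta=T^{1/(2\beta+2)}$, the Hilbert–Schmidt norm is $O(T^{2\kappa})$. Summing over dyadic $T\le1/N$ proves (4.4).

*Compact support.* Cut $\mathbb R$ into intervals $I_j$ of length $1/N$ and put $S_j=\mathbf 1_{I_j}(t)\,\tau e^{-itH_\omega}\chi_N$. By (4.4), $\|S_jS_k^*\|\le CN^{-2\kappa}$. For $|t|\ge C/N$, nonstationary phase bounds the kernel of $e^{-itH_0}\chi_N^2$ on a fixed ball by $CN^d(N^2|t|)^{-d-2}$. So $\|S_jS_k^*\|\le CN^{-1}|j-k|^{-2}$ when $|j-k|$ exceeds a constant.

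Schur's test now extends (4.4) to all of $\mathbb R$, and a dyadic sum gives (4.3). Finally, (4.1) and (4.3) with $N=T^{-1/2}$ give (4.2). $\Box$

These estimates define the Hamiltonian without an angular momentum cutoff. Introduce the seminorm
$$[u]^2=\|\tau u\|^2+\frac1{2\pi}\int_0^{2\pi}\|\tau e^{i\theta J}u\|^2d\theta=\|\tau u\|^2+\sum_m\|\tau P_mu\|^2 .$$
For an operator $B$ on $L^2$, write $[B]=\sup_{\|u\|=1}[Bu]$. Rotations commute with $H_0$ and $H_\omega$, so Proposition 4.1 holds for $[\,\cdot\,]$. Also $[P_mu]\le\sqrt2\,[u]$, and both $|\langle v,Vu\rangle|$ and $|\langle v,\overline Vu\rangle|$ are at most $[v][u]$.

**Proposition 4.2.** *There is $\eta\ge1$, independent of $\omega$, such that $[\,|R(z)|^{1/2}]^2\le1/2$ for $|\operatorname{Im}z|\ge\eta$. The form sums $K=H_\omega+V$ and $\overline K=H_\omega+\overline V$ on $D(|H_\omega|^{1/2})$ define self-adjoint operators.*

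*Proof:* Let $L\ge1$ and $u=\mathbf 1(|H_\omega-\lambda|\le L)u$. By the spectral theorem,
$$u=L\int_0^{1/L}e^{it(\lambda-H_\omega)}\tilde u\,dt\quad\text{with }\|\tilde u\|\le2\|u\| .$$
The Cauchy–Schwarz inequality with (4.2), and with (4.3) for compact support, gives
$$[\mathbf 1(|H_\omega-\lambda|\le L)]^2\le CL^{1-\kappa},\qquad[\mathbf 1(|H_\omega-\lambda|\le L)\mathbf 1(H_0>N^2)]^2\le CLN^{-2\kappa}. \tag{4.5}$$
Summing the first bound over dyadic $L$ yields $[\,|R(z)|^{1/2}]\le C|\operatorname{Im}z|^{-\kappa/2}$ for $|\operatorname{Im}z|\ge1$. This gives $\eta$.

By a Neumann series, $H_\omega+V-z$ is then a bijection from $D(|H_\omega|^{1/2})$ onto its dual for $|\operatorname{Im}z|\ge\eta$. Its part $K$ in $L^2$ is symmetric and $K\pm i\eta$ are onto, so $K$ is self-adjoint. The same argument applies to $\overline V$. $\Box$

The case $\omega=0$ defines $\overline H=H_0+\overline V$. On the range of $P_m$ we have $\overline K=\overline H-m\omega$, so (1.2) with $\overline K$ in place of $K$ gives $e^{-i(t-s)\overline H}$.

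The blades of [2] are flat and bounded, and for them the Neumann series sums to the resolvent formula given there. With the measures used in [2], $\overline V$ is the potential found there multiplied by $1/2\pi$.

### 4.2 The Limit of Rapid Rotation

**Theorem 4.1.** *(a) If the blade has compact support, then*
$$\|U_\omega(t,s)-e^{-i(t-s)\overline H}\|\le C(1+|t-s|)\,\omega^{-\kappa/2}.$$
*For flat blades the rate is $\omega^{-1/8}$.*

*(b) For every blade, $U_\omega(t,s)\to e^{-i(t-s)\overline H}$ strongly, uniformly for bounded $t-s$.*

*(c) Let $\mu$ be the area measure on the unit disc of the plane $x_3=0$ in $\mathbb R^3$. Then*
$$\sup_{|w|\le1}\ \sup_{|t-s|\le1}\|U_\omega(t,s)-e^{-i(t-s)\overline H}\|\ge c\,\omega^{-1/8}.$$

*Proof:* Let $z=\lambda+i\eta$, $W=V-\overline V$, $u=R_{\overline K}(z)\psi$ and $v=R_K(\bar z)\phi$. The resolvent identity and Fourier inversion give, for $t\ge0$,
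$$|\langle\phi,(e^{-itK}-e^{-it\overline K})\psi\rangle|\le\frac{e^{\eta t}}{2\pi}\int|\langle v,Wu\rangle|\,d\lambda. \tag{4.6}$$
Negative times are treated in the same way, with $z$ and $\bar z$ exchanged.

From $u=R(z)\psi-R(z)\overline Vu$ and Proposition 4.2 we get $[u]\le2[R(z)\psi]$. Plancherel's theorem and (4.2) then give $\int[u]^2d\lambda\le C\|\psi\|^2$. The same holds for $v$.

(a) For each $\lambda$ choose $m$ with $|\lambda+m\omega|\le\omega/2$, and put $P^\perp=1-P_m$. Since $P_mWP_m=0$,
$$|\langle v,Wu\rangle|\le C\big([P^\perp v][u]+[v][P^\perp u]\big). \tag{4.7}$$
With $\varepsilon=\sup_\lambda[P^\perp|R(z)|^{1/2}]$, the equation for $u$ gives
$$[P^\perp u]\le[P^\perp R(z)\psi]+\varepsilon^2[u]. \tag{4.8}$$
By Lemma 4.1 below, $\int[P^\perp u]^2d\lambda\le C\omega^{-\kappa}\|\psi\|^2$, and likewise for $v$. The Cauchy–Schwarz inequality in (4.6) proves (a) for $|t-s|\le1$. Telescoping gives the rest.

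(b) Split $\mu$ into its parts in $|x|\le D$ and $|x|>D$. Denote the corresponding operators by $W_D,W'$ and the seminorms by $[\,\cdot\,]_D,[\,\cdot\,]'$.

For $W_D$, (4.7) and (4.8) hold with $[\,\cdot\,]_D$ on the terms containing $P^\perp$, and with $C\varepsilon_D$ in place of $\varepsilon^2$. So its contribution to (4.6) tends to zero for fixed $D$.

For $\psi=P_n\psi\in H^1$, the contribution of $W'$ is at most a constant times
$$\|\phi\|\Big(\int([u]')^2d\lambda\Big)^{1/2}=\|\phi\|\Big(2\pi\int_0^\infty e^{-2\eta t}\big([e^{-it\overline H}\psi]'\big)^2dt\Big)^{1/2}.$$
This does not depend on $\omega$, and it tends to zero as $D\to\infty$ by dominated convergence. Such $\psi$ span a dense subspace.

(c) Let $k=\sqrt\omega$ and, in polar coordinates, $w=\cos(kr-3\pi/4)\cos\varphi$. Then $\overline V=0$. Take $z=i\eta$, a radial $\chi\in C_0^\infty$ equal to 1 on the unit ball, and $\psi=(H_0-z)\chi$. Then
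$$(R_K(z)-R(z))\psi=-R(z)V\chi+R(z)VR_K(z)V\chi .$$
Since $P_0V\chi=0$, we have $[R_K(z)V\chi]\le2[R(z)V\chi]\le C\varepsilon^2$. So the second term has norm $O(\omega^{-1/4}\log^2\omega)$.

For the first term put $b(p)=\int_0^1\cos(kr-3\pi/4)J_1(pr)\,r\,dr$. The expansion $J_1(x)=\sqrt{2/\pi x}\,\cos(x-3\pi/4)+O(x^{-3/2})$ gives $b(p)\ge ck^{-1/2}$ for $|p-k|\le1$. By Plancherel's theorem,
$$\|P_1R(z)V\chi\|^2\ge c\int_{k-1}^{k-1/2}\!\!\int_{\mathbb R}\frac{b(p)^2\,p\,d\xi_3\,dp}{(\xi_3^2+p^2-k^2)^2+\eta^2}\ge ck^{-1/2}.$$
In the last step we kept only $|\xi_3-\sqrt{k^2-p^2}|\le k^{-1/2}$. So the first term has norm at least $c\omega^{-1/8}$, and (1.3) concludes the proof. $\Box$

**Lemma 4.1.** *For a blade with compact support and $z=\lambda\pm i\eta$,*
$$\varepsilon\le C\omega^{-\kappa/2}\log\omega,\qquad\int[P^\perp R(z)\psi]^2d\lambda\le C\omega^{-\kappa}\|\psi\|^2 .$$

*Proof:* Split according to $H_0>N^2$ or $H_0\le N^2$, with $N^2=\omega/4$.

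On the first part, (4.5) bounds the contribution to $\varepsilon$ by
$$C\sum_{L\ge1\text{ dyadic}}\min(L^{-\kappa/2},N^{-\kappa})\le CN^{-\kappa}\log N .$$
The contribution to the integral is at most $CN^{-2\kappa}\|\psi\|^2$, by $[P^\perp u]\le3[u]$, Plancherel's theorem and (4.3).

On the range of $P^\perp\mathbf 1(H_0\le\omega/4)$ we have $|H_\omega-\lambda|\ge\omega/4$, because $|\lambda+n\omega|\ge\omega/2$ for $n\ne m$. By (4.1), this part contributes $O(\omega^{-\kappa})$ to $\varepsilon$. Its contribution to the integral is at most
$$C\omega^{1-2\kappa}\|\psi\|^2\int_{|x|\ge\omega/4}x^{-2}dx\le C\omega^{-2\kappa}\|\psi\|^2.\qquad\Box$$

## 5 Conclusions and Perspectives

For a rotating point, Theorems 2.1 and 3.1 exhaust the possible limits. The only strong limit is the free evolution. The only other weak limits occur in 2D. They are dissipative $\delta$-interactions on the orbit, whose strengths $b=(a-i/4)^{-1}$ fill the circle $|b-2i|=2$ with the origin removed. Blades, by contrast, obey the averaging principle of [8].

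Two questions on blades remain open. In 3D we do not cover rough measures of dimension $1<\beta\le5/3$. Also, the exponent in Theorem 4.1(a) is shown to be optimal only for the class of flat blades in 3D, uniformly in $w$. We do not claim optimality for rough blades, in 2D, or for a particular blade such as the half-disc of [2].

## Appendix A: The Green's Function of $H_\omega$

We use van der Corput's lemma [13, Chapter VIII]. If $|S^{(j)}|\ge\Lambda$ on an interval, with $j\ge2$, or with $j=1$ and $S'$ monotone, then
$$\Big|\int e^{iS}p\Big|\le C_j\Lambda^{-1/j}\Big(\sup|p|+\int|p'|\Big).$$

Put $\Theta(t)=\sin^2(\omega t/2)/t$. Let $Q_0(z)=i\sqrt z/4\pi$ for $d=3$ and $Q_0(z)=-\frac1{4\pi}\log(-z)$ for $d=2$.

**Proposition A.1.** *Let $\delta_\epsilon=e^{-\epsilon H_0/2}\delta_y$. There are real constants $c_\epsilon$, independent of $\omega$, such that for nonreal $z$ the limits*
$$G_z=\lim_{\epsilon\to0}R(z)\delta_\epsilon\ \text{ in }L^2,\qquad Q(z)=\lim_{\epsilon\to0}\big(\langle\delta_\epsilon,R(z)\delta_\epsilon\rangle-c_\epsilon\big)$$
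*exist. For $\operatorname{Im}z>0$,*
$$Q(z)=Q_0(z+\omega^2/4)+\mathcal E(z),\qquad\mathcal E(z)=i\int_0^\infty\frac{e^{izt}\big(e^{i\Theta(t)}-e^{i\omega^2t/4}\big)}{(4\pi it)^{d/2}}\,dt, \tag{A.1}$$
*and*
$$|e^{i\Theta(t)}-e^{i\omega^2t/4}|\le\min(2,\omega^4t^3). \tag{A.2}$$

*Proof:* For $\omega=0$ this is the usual renormalization [1], with limit $Q_0$, and it fixes $c_\epsilon$. In general, since $|\mathcal R_{\omega t}y-y|^2=4\sin^2(\omega t/2)$,
$$\langle\delta_\epsilon,e^{-itH_\omega}\delta_\epsilon\rangle=(4\pi(\epsilon+it))^{-d/2}\exp\Big(-\frac{\sin^2(\omega t/2)}{\epsilon+it}\Big).$$
Subtract $(4\pi(\epsilon+it))^{-d/2}e^{i\omega^2t/4}$. The difference is $O(\omega^2t^{1-d/2})$ uniformly in $\epsilon$, so dominated convergence in the Laplace transform gives (A.1).

Taking imaginary parts shows that $\|R(z)\delta_\epsilon\|$ stays bounded. Monotone convergence in the spectral representation of $H_0$ then gives $G_z$. The identities of Section 2.1 are limits of the resolvent identity. Finally, (A.2) follows from $0\le x^2-\sin^2x\le x^4/3$. $\Box$

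**Proposition A.2.** *Let $d=3$. Uniformly for $\operatorname{Im}z>0$,*
$$Q(z)=\frac i{4\pi}\sqrt{z+\omega^2/4}+O(\omega^{2/3}).$$
*Moreover $\sup_{m,E}n_m(E)<\infty$.*

*Proof:* The first claim follows from $\int_0^\infty t^{-3/2}\min(2,\omega^4t^3)\,dt=C\omega^{2/3}$.

For the second, the spectral kernel of $H_0$ gives
$$n_m(k^2)=\frac1{8\pi^3}\sum_\pm\int_0^\pi\frac{\sin S_\pm(\theta)}{2\sin(\theta/2)}\,d\theta,\qquad S_\pm=2k\sin(\theta/2)\pm m\theta .$$
It suffices to bound $\int_0^1\sin S_\pm\,d\theta/\theta$. Let $\theta_1=\min(1,k^{-1/3})$. On $[\theta_1,1]$ we have $|S_\pm'''|\ge k/5$, and van der Corput's lemma gives $O(1)$. On $[0,\theta_1]$, replacing $S_\pm$ by $(k\pm m)\theta$ costs $O(k\theta_1^3)=O(1)$ and leaves a bounded sine integral. $\Box$

**Proposition A.3.** *Let $d=2$.*

*(a) Uniformly for $\operatorname{Im}z\ge1$,*
$$Q(z)=-\frac1{4\pi}\log\big(\omega^{4/3}+|z+\omega^2/4|\big)+O(1).$$

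*(b) For fixed $m$, uniformly on bounded subsets of $\{\operatorname{Im}z>0\}$,*
$$Q(z-m\omega)=-\frac1{2\pi}\log\frac\omega2+\frac i4+g_m(z)+O(\omega^{-1/7}).$$

*Proof:* Write $\Theta(t)=\omega h(\omega t)$, with $h(s)=(1-\cos s)/2s$. Differentiating $sh$ gives
$$sh'+h=\tfrac12\sin s,\qquad sh''+2h'=\tfrac12\cos s,\qquad sh'''+3h''=-\tfrac12\sin s .$$
At a common zero $s>0$ of $h''$ and $h'''$ we would have $\sin s=0$ and $h=-\frac s4\cos s$. This fails at every positive multiple of $\pi$. Also $h'''(0)=-1/8$. Together with the behaviour at infinity, this gives
$$|h''|+|h'''|\ge\frac c{1+s},\qquad|h'''|+|h''''|\le\frac C{1+s}.$$

So on each interval of a small fixed length in $s$, one of $|h''|,|h'''|$ stays above $c/(1+s)$. By van der Corput's lemma, or trivially if $1+s>\omega$, such an interval contributes $O(((1+s)/\omega)^{1/3})$ to $\int e^{i\lambda s+i\omega h(s)}ds$. Summing,
$$\sup_\lambda\Big|\int_0^Te^{i\lambda t+i\Theta(t)}dt\Big|\le C(\omega^{-1}+T)^{4/3}.$$
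Integration by parts then yields, for $\operatorname{Im}z\ge0$ and $0<t_1\le t_2$,
$$\Big|\int_{t_1}^{t_2}e^{izt+i\Theta(t)}\frac{dt}t\Big|\le C\Big(\frac{\omega^{-4/3}}{t_1}+t_2^{1/3}\Big). \tag{A.3}$$
We also use the elementary bound
$$\Big|\int_T^\infty e^{i\zeta t}\frac{dt}t\Big|\le\frac2{|\zeta|T},\qquad\operatorname{Im}\zeta\ge0. \tag{A.4}$$

(a) Put $t_0=\omega^{-4/3}$ and $\zeta=z+\omega^2/4$. The part $t\le t_0$ of $\mathcal E$ is $O(1)$ by (A.2). The integral of $e^{izt+i\Theta}/t$ over $[t_0,\infty)$ is $O(1)$, by (A.3) on $[t_0,1]$ and by $\operatorname{Im}z\ge1$ beyond. What remains is
$$Q_0(\zeta)-\frac1{4\pi}\int_{t_0}^\infty e^{i\zeta t}\frac{dt}t .$$
The last integral is $O(1)$ if $|\zeta|t_0\ge1$, and $-\log(|\zeta|t_0)+O(1)$ otherwise. This proves (a).

(b) Put $\zeta=z-m\omega+\omega^2/4$. Then $Q_0(\zeta)=-\frac1{2\pi}\log\frac\omega2+\frac i4+O(1/\omega)$. It remains to compare $\mathcal E(z-m\omega)$ with $g_m(z)$.

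Let $t_1=\omega^{-3/2}$ and $\delta=\omega^{-3/7}$. The part $t\le t_1$ of $\mathcal E$ is $O(\omega^{-1/2})$ by (A.2). So is $\int_{t_1}^\infty e^{i\zeta t}dt/t$, by (A.4).

Now consider the integral of $e^{i(z-m\omega)t+i\Theta(t)}/t$. On $[t_1,1/\omega]$, $\Theta'$ is monotone and at least $3\omega^2/16$, so this range gives $O(\omega^{-1/2})$. By (A.3), the range $[1/\omega,\delta]$ gives $O(\delta^{1/3})$.

For $t\ge\delta$ expand $e^{i\sin^2(\theta/2)/t}=\sum_nb_n(t)e^{in\theta}$ and set $\theta=\omega t$. Integrate by parts in the terms with $n\ne m$. By the Cauchy–Schwarz and Parseval inequalities, their sum is at most
$$\frac C\omega\int_\delta^\infty\sum_{n\ne m}\frac{|(b_n/t)'|}{|n-m|}\,dt\le\frac C\omega\int_\delta^\infty(t^{-2}+t^{-3})\,dt\le\frac C{\omega\delta^2}.$$

For $n=m$, van der Corput's lemma gives $|b_m(t)|\le Ct^{1/3}$. Moreover
$$g_m(z)=\frac1{4\pi}\int_0^\infty e^{izt}b_m(t)\,\frac{dt}t .$$
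Indeed, the $z$-derivatives of the two sides agree by the regularization used in Proposition A.1, and both sides vanish at $i\infty$. So the term $n=m$ contributes $g_m(z)+O(\delta^{1/3})$ to $\mathcal E$. All errors are $O(\omega^{-1/7})$. $\Box$

**Proposition A.4.** *Let $x,x'\in\mathbb R^2$ and $\varrho=\min(|x-x'|^2,2|x||x'|)$. For all $\omega>0$, $\lambda\in\mathbb R$, $T>0$ and intervals $I\subset[T,2T]$,*
$$\Big|\int_Ie^{i\lambda t+i|\mathcal R_{\omega t}x-x'|^2/4t}\,\frac{dt}t\Big|\le C\min\big(1,(T/\varrho)^{1/4}\big).$$

*Proof:* We may assume $\delta=(T/\varrho)^{1/4}<1$. Let $S$ be the phase and $\ell=\min(T,1/\omega)$. It suffices to show $|\int_{I'}e^{iS}dt|\le C\delta\ell$ for intervals $I'\subset[T,2T]$ of length at most $\ell$.

Write $p(t)=|\mathcal R_{\omega t}x-x'|^2=|x|^2+|x'|^2-B\cos(\omega t-\theta)$, with $B=2|x||x'|$. The function $q=4t^3S''=t^2p''-2tp'+2p$ satisfies
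$$q(0)=2|x-x'|^2,\qquad|q'(t)|=B\omega^3t^2|\sin(\omega t-\theta)| .$$
So $q$ has at most two monotone pieces on $I'$. Outside a subinterval of length $\delta\ell$ we have $|\sin(\omega t-\theta)|\ge c\delta\omega\ell$.

If $\omega T\ge1$, it follows that $\ell|q'|\ge c\delta\varrho T^2/\ell^2$ outside that subinterval.

If $\omega T<1$, let $s_*=\max_{[0,2T]}|\sin(\omega t-\theta)|$. Since $s_*\le|\sin(\omega t-\theta)|+2\omega T$, we have $|\sin(\omega t-\theta)|\ge c\delta s_*$ outside the subinterval. If $Bs_*(\omega T)^3\le|x-x'|^2/3$, then $|q|\ge\varrho$ on $[0,2T]$. Otherwise the same lower bound for $\ell|q'|$ holds.

In every case, the subset of $I'$ where $|q|\le\delta^2\varrho T^2/\ell^2$ has measure $O(\delta\ell)$. Its complement consists of at most three intervals, on which $|S''|\ge c\delta^2\varrho/(T\ell^2)=c(\delta\ell)^{-2}$. Van der Corput's lemma concludes the proof. $\Box$
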